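\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\U}{\mathbf U}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\fin}{f_{\mathrm{in}}}

\title[Landau-Bose-Einstein equation]{Pointwise bounds and relaxation for the Landau-Bose-Einstein equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

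\begin{abstract}
We consider the spatially homogeneous Landau equation for bosons with Coulomb potential, with no symmetry assumption. We prove that if the initial occupation numbers lie below an absolute constant, then the solution is global and never exceeds an absolute multiple of its initial supremum. For smooth data it converges to a Bose-Einstein statistics. The threshold does not depend on the mass, energy, entropy or derivatives of the datum, and the statement fails for large occupation numbers. The proof combines a level set analysis adapted to degenerate diffusion, a localised entropy estimate and a localised version of the Guillen-Silvestre inequality for the Fisher information.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
The velocity distribution of a homogeneous gas of bosons undergoing grazing Coulomb collisions solves the Landau-Bose-Einstein (LBE) equation
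\begin{equation}\label{LBE}
\partial_tf=\Q_\eps(f),\qquad (t,v)\in(0,\infty)\times\R^3,\qquad f(0)=\fin,
\end{equation}
where
\[
\Q_\eps(f)=\nabla\cdot\int_{\R^3}\frac{\Pi(v-v_*)}{|v-v_*|}\big(F_*\nabla f-F\,\nabla f_*\big)\dd v_*,\qquad F=f(1+\eps f).
\]
Here $\Pi(z)$ is the orthogonal projection on $z^\perp$, and a star denotes evaluation at $v_*$. The number $\eps\ge0$ is the quantum parameter, and $\eps f$ is the mean occupation number of a quantum state. We refer to \cite{GPTW} for the link with the quantum Boltzmann operator, and to \cite{Cha,LPT} for the role of \eqref{LBE} in the gravitational condensation of dark matter.

For fermions the factor $1+\eps f$ becomes $1-\eps f$, which bounds $f$ for free. For bosons the quantum factor favours concentration, and the maximum principle only gives
\begin{equation}\label{ode}
\ddt\|f\|_{L^\infty}\le8\pi\|f\|^2_{L^\infty}\big(1+\eps\|f\|_{L^\infty}\big).
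\end{equation}
We ask whether a gas whose occupation numbers are initially small can condense by itself. The conservation laws and the entropy do not exclude this, since they hardly see the concentration of a very small fraction of the particles. We prove that the answer is negative. The main features of the result are the following.
\begin{itemize}
\item It gives global smooth solutions to \eqref{LBE} for anisotropic data far from equilibrium.
\item The only smallness condition is $\eps\|\fin\|_{L^\infty}\le c_\star$, with $c_\star$ an \emph{absolute} constant. This condition is invariant under both scalings of the equation, and only the value of $c_\star$ can be improved.
\item The datum may have structures at arbitrarily many scales. For this reason the result cannot be obtained by perturbing a given solution of the classical Landau equation, which would give a threshold depending on that solution.
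\end{itemize}

\subsection{Thermal equilibrium}
\begin{defi}\label{defBE}
A Bose-Einstein statistics is a function
\[
\mathcal B(v)=\frac{\mathfrak a\,e^{-\mathfrak b|v-u|^2}}{1-\eps\,\mathfrak a\,e^{-\mathfrak b|v-u|^2}},\qquad \mathfrak a,\mathfrak b>0,\quad \eps\mathfrak a<1,\quad u\in\R^3 .
\]
\end{defi}
Let $\varrho=\int\mathcal B$ and $3\varrho\Theta_0=\int\mathcal B\,|v-u|^2$, and put $Z_0=\sum_{n\ge1}n^{-3/2}$. Expanding $\mathcal B$ in a geometric series gives $\eps\varrho\le Z_0(\pi/\mathfrak b)^{3/2}$ and $\Theta_0\ge(2\mathfrak bZ_0)^{-1}$. Hence
\begin{equation}\label{crit}
\eps\varrho\,(2\pi\Theta_0)^{-3/2}\le Z_0^{5/2}<12 .
\end{equation}

\subsection{Notations}
We write $z=v-v_*$, $r=|z|$, $e=z/r$, $\Pi=\Pi(z)$ and
\[
a=r^{-1}\Pi,\qquad b=\nabla\cdot a=-2r^{-2}e,\qquad \A[g]=a*g,\quad\B[g]=b*g,\quad\U[g]=|\cdot|^{-1}*g .
\]
Then $\nabla\cdot\B[g]=-8\pi g$ and
\[
\Q_\eps(f)=\nabla\cdot\big(\A[F]\nabla f-F\,\B[f]\big)=\A[F]:D^2f+\big(\B[F]-(1+2\eps f)\B[f]\big)\cdot\nabla f+8\pi fF .
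\]
The ball of centre $0$ and radius $R$ is $B_R$. We fix a smooth $\zeta:\R^3\to[0,1]$ equal to $1$ on $B_1$ and supported in $B_2$. As usual $\langle v\rangle=(1+|v|^2)^{1/2}$ and $L^1_2=L^1(\langle v\rangle^2\dd v)$.

For a scale $\rho>0$ and an exponent $N\ge0$ we use the weights
\[
\ell=(\rho^2+|v|^2)^{1/2},\qquad\chi=\chi_{\rho,N}=(\rho/\ell)^N,
\]
and we set
\[
\M_{\rho,N}=\int\chi f,\qquad\I_{\rho,N}=\int\chi\frac{|\nabla f|^2}{f},\qquad\kappa_\rho=\sup_{v}\frac{\U[f](v)}{\ell^2}.
\]
The number $\kappa_\rho$ bounds the collision frequency at all scales larger than $\rho$. Finally,
\[
m(t,R)=\int_{B_R}f(t),\qquad\lambda(t,R)=\int_{|v|\ge R}\frac{f(t)}{|v|},\qquad\mu(t,R)=m(t,R)+R\lambda(t,R).
\]
One has $\partial_R\mu=\lambda$, the ratio $\mu/R$ is nonincreasing in $R$, and $\M_{R,1}\le\mu(\cdot,R)\le\sqrt2\,\M_{R,1}$.

\subsection{Regular and weak solutions}
\begin{defi}
A \emph{regular solution} is a nonnegative, nonzero solution of \eqref{LBE} which is $C^1$ in time with values in the Schwartz space $\mathcal S(\R^3)$. A \emph{weak solution} is a nonnegative distributional solution $f\in L^\infty(\R^+;L^1_2\cap L^\infty)$, weakly continuous in time, with $\nabla f\in L^2_{\rm loc}([0,\infty)\times\R^3)$.
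\end{defi}
Regular solutions conserve mass, momentum and energy. If $f$ is a solution with parameter $\eps$, then for all $M,L>0$
\begin{equation}\label{scaling}
M^{-1}f(t_0+t/M,\;v_0+Lv)\quad\text{is a solution with parameter }\eps M .
\end{equation}

\subsection{Main results}
We begin with the local theory, proved in Appendix \ref{app}.

\begin{prop}\label{local}
Let $\eps\ge0$ and $0\le\fin\in\mathcal S(\R^3)$, with $M=\|\fin\|_{L^\infty}>0$. There is a unique regular solution on $[0,T_M]$, where $T_M^{-1}=32\pi M(1+2\eps M)$.
\end{prop}

The central result of the paper is the following.

\begin{theo}\label{main}
There are absolute constants $c_\star>0$ and $C_\star\geq1$ with the following property. Let $\eps\ge0$ and let $0\le\fin\in\mathcal S(\R^3)$ be nonzero, with
\begin{equation}\label{small}
\eps\,\|\fin\|_{L^\infty}\le c_\star .
\end{equation}
Then the regular solution of \eqref{LBE} is global and satisfies:
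\begin{enumerate}
\item \textbf{No condensation:}
\begin{equation}\label{bound}
\sup_{t\ge0}\|f(t)\|_{L^\infty}\le C_\star\|\fin\|_{L^\infty}.
\end{equation}
\item \textbf{Relaxation:} as $t\to\infty$, $f(t)$ converges in $L^1\cap L^2$ to a Bose-Einstein statistics with the mass, momentum and energy of $\fin$.
\end{enumerate}
For any $0\le\fin\in L^1_2\cap L^\infty$ satisfying \eqref{small}, there is a global weak solution satisfying \eqref{bound}.
\end{theo}

We do not compute the constants, and we obtain no rate in (2).

Let us compare with earlier work. For the Boltzmann equation for bosons, Escobedo and Vel\'azquez \cite{EV} proved blow-up of isotropic solutions. Without isotropy, Briant and Einav \cite{BE} built local solutions, and Li and Lu \cite{LL} built global ones under a high temperature condition which involves moments of the datum. For the Landau equation for fermions, global smooth solutions are known in the Coulomb case \cite{GGZ}, and bounds uniform in $\eps$ are known for moderately soft potentials \cite{ABDL}. The bibliography of \cite{GPTW} lists a work entitled \emph{Global solutions for the Landau-Bose-Einstein equation above the critical temperature}, which we have not been able to consult. We know of no result on \eqref{LBE} under a condition such as \eqref{small}.

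For $\eps=0$, global regularity is the theorem of Guillen and Silvestre \cite{GS}, who showed that the Fisher information decreases. The pointwise bounds that follow from it through \cite{Sil,GG}, and their refinements \cite{DGGL,Ji,Xu}, depend on integral quantities of the datum such as mass, energy and entropy. They do not give \eqref{bound}, and the argument of \cite{GS} does not apply when $\eps>0$.

The second part of Theorem \ref{main} holds for every bounded solution.

\begin{theo}\label{relax}
Let $\eps\ge0$ and let $f$ be a global regular solution with $\sup_t\|f(t)\|_{L^\infty}<\infty$. Then $f(t)$ converges in $L^1\cap L^2$ to a Bose-Einstein statistics with the same mass, momentum and energy.
\end{theo}

Take a Gaussian datum with $\eps\|\fin\|_{L^\infty}\ge12$. By \eqref{crit} and Theorem \ref{relax}, its regular solution cannot be both global and bounded. So a condition of the form \eqref{small} is necessary, and $c_\star<12$.

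Our main new tool is a localised form of the inequality of \cite{GS}. Call a function $g$ \emph{admissible} if $g=f+\eta\langle v\rangle^{-4}$ with $0\le f\in\mathcal S$ and $0<\eta\le1$. All derivatives of $\log g$ of positive order are then bounded.

\begin{prop}\label{fisher}
Let $\rho>0$, $N>3$, and let $g$ be admissible. With $\kappa_\rho$ computed for $g$,
\[
\big\langle\I_{\rho,N}'(g),\Q_0(g)\big\rangle\le C_N\,\kappa_\rho\int\chi_{\rho,N}\Big(\frac{|\nabla g|^2}{g}+\frac g{\ell^2}\Big).
\]
\end{prop}

The error is of second order in $1/\ell$, and no lower bound on $\A[g]$ is required. Both facts matter here, because \eqref{small} gives no ellipticity. Proposition \ref{fisher} leads to the following a priori estimate.

\begin{theo}\label{apriori}
There are absolute constants $\eps_0\in(0,1]$ and $C_\star\ge1$ with the following property. Let $f$ be a regular solution on $[0,T]$ and $M=\max_{[0,T]\times\R^3}f$. If $\eps M\le\eps_0$, then $M\le C_\star\|f(0)\|_{L^\infty}$.
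\end{theo}

The proof goes backward in time from a point where $f=M$, in three stages.
\begin{enumerate}
\item De Giorgi's method \cite{DG} shows that a cluster of particles of density comparable to $M$ surrounds this point.
\item Proposition \ref{fisher} shows that, unless the point is close to the initial time, this cluster is isolated up to a large but fixed scale. This is the only place where $\eps M$ has to be small.
\item The Bose-Einstein entropy extends the isolation to all relevant scales. The entropy of an isolated cluster is almost monotone, so the cluster was already dense at the initial time.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prel} contains estimates on local moments and two geometric inequalities. The localised entropy and Fisher information are studied in Section \ref{sec:loc}. Section \ref{sec:DG} is devoted to the level set analysis, and Theorem \ref{apriori} is proved in Section \ref{sec:point}. Theorems \ref{relax} and \ref{main} are proved in Section \ref{sec:long}. The Cauchy theory is in Appendix \ref{app}.

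\section{Preliminary results}\label{sec:prel}

In Sections \ref{sec:prel} to \ref{sec:point}, unless stated otherwise,
\begin{equation}\label{setting}
f\text{ is a regular solution on }[-T,0],\qquad0\le f\le1,\qquad0\le\eps\le1 .
\end{equation}
The exponent $N$ takes finitely many values, and the constants $c,C>0$ are absolute.

\subsection{Estimates on the coefficients}
Let $0\le g\le4$. Splitting the convolutions at an optimal radius gives
\begin{equation}\label{coef}
|\A[g]|\le C\,\U[g]\le C\|g\|_{L^1}^{2/3},\qquad|\nabla\A[g]|+|\B[g]|\le C\,\U[g]^{1/2}.
\end{equation}
Take $\rho=R$ and split $\U[f](v)$ at $|v_*|=2\ell$. Since $m(t,2\ell)\le2\ell\mu(t,R)/R$, we get
\begin{equation}\label{kappa}
\kappa_R(t)\le C\big(\mu(t,R)^{2/3}R^{-2}+\mu(t,R)R^{-3}\big).
\end{equation}

For a unit vector $\xi$, the number $|z\times\xi|$ is the distance from $v_*$ to the line $v+\R\xi$, and $a\xi\cdot\xi=r^{-3}|z\times\xi|^2$. A thin tube has small volume in $B_K$. Hence, if $0\le g\le K$ and $\int_{B_K}g\ge1/K$, then for all $v$
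\begin{equation}\label{ellip}
\int_{B_K}g_*\,|z\times\xi|^2\dd v_*\ge c_K,\qquad\A[g](v)\ge c_K\langle v\rangle^{-3}\,\mathrm{Id}.
\end{equation}

\subsection{Local moments}
Integration by parts gives the weak formulation
\begin{equation}\label{weak}
\int\Q_\eps(f)\,\phi=\iint fF_*\,a:D^2\phi+\iint(fF_*+Ff_*)\,b\cdot\nabla\phi .
\end{equation}
Since $b$ is odd, $\nabla\phi$ may be replaced by $\frac12(\nabla\phi-\nabla\phi_*)$ in the last integral.

\begin{lem}\label{freeze}
Let $0<\tau\le T$ and $t\in[-\tau,0]$.
\begin{enumerate}
\item Assume that $\delta:=\int_{-\tau}^0\kappa_\rho\le1$, and let $\rho/64\le\sigma\le\rho$. Then $\M_{\rho,N}(t)\le C\M_{\rho,N}(0)$ and
\[
m(t,2\sigma)\ge m(0,\sigma)-C\delta\M_{\rho,N}(0),\qquad\rho\lambda(t,\rho/2)\ge\rho\lambda(0,\rho)-C\delta\mu(0,\rho).
\]
\item There is $c_0\in(0,1]$ such that, if $\mu:=\mu(0,R)\le R^3$ and $\tau\mu^{2/3}R^{-2}\le c_0$, then
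\[
\mu/2\le\mu(t,R)\le2\mu,\qquad\kappa_R(t)\le C\mu^{2/3}R^{-2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi$ satisfy $\ell|\nabla\phi|+\ell^2|D^2\phi|\le C\chi$. Then
\[
|\nabla\phi-\nabla\phi_*|\le Cr\big(\chi\ell^{-2}+\chi_*\ell_*^{-2}\big).
\]
Indeed, suppose $\ell\le\ell_*$. For $r\le\ell/2$ this is the mean value inequality, and for $r\ge\ell/2$ the left side is at most $C\chi/\ell$. So \eqref{weak} gives
\[
\Big|\ddt\int f\phi\,\Big|\le C\kappa_\rho\M_{\rho,N}.
\]
The choice $\phi=\chi$ yields $|\log(\M_{\rho,N}(t)/\M_{\rho,N}(0))|\le C\int_t^0\kappa_\rho$. The choices $\phi=\zeta(v/\sigma)$ and, with $N=1$, $\phi=\rho|v|^{-1}(1-\zeta(2v/\rho))$ complete the proof of (1). Point (2) follows from the bound on $\log\M_{R,1}$, from \eqref{kappa} and from a continuity argument.
\end{proof}

\subsection{Two geometric inequalities}
A distant particle with velocity $w$ produces diffusion only along the spheres centred at $w$. The next two lemmas say what such a diffusion controls. For $\sigma\le R/16$ we set
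\[
J(\sigma,R)=\inf_{|w|\ge R/2}\int_{B_{2\sigma}}\frac{|\Pi(v-w)\nabla f|^2}{f}\dd v .
\]

\begin{lem}\label{tube}
Let $\sigma\le R/16$ and $n=\int_{B_{2\sigma}}f$. For every $v_0\in B_\sigma$, every line $\Delta$ and every $L>0$,
\[
\int_{B_\sigma}\frac{f(v)}{|v-v_0|}\dd v+\frac1L\int_{B_\sigma\cap\{\operatorname{dist}(\cdot,\Delta)\le L\}}f\le C\Big(\sqrt{n\,J(\sigma,R)}+\frac n\sigma\Big).
\]
\end{lem}

\begin{proof}
Fix $|w|\ge R/2\geq 8\sigma$, and let $J_w$ be the corresponding integral. If $X$ is a vector field orthogonal to $v-w$ with $|X|\le1$, then
\[
\int\zeta(v/\sigma)\,f\,\nabla\cdot X\le\sqrt{nJ_w}+Cn/\sigma .
\]
Use spherical coordinates centred at $w$, with polar axis through $v_0$ and polar angle $\vartheta$. The unit field $X=e_\vartheta$ has divergence $\cos\vartheta/\operatorname{dist}(v,\text{axis})$, which is at least $1/(2|v-v_0|)$ on $B_{2\sigma}$. This bounds the first term.

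For the second term we may assume $L\le\sigma$. Let $\nu$ be a unit normal to a plane containing $\Delta$ and $w$. Take
\[
X=\phi\big(\nu\cdot(v-w)/L\big)\,\Pi(v-w)\nu,\qquad\phi(s)=\max(-1,\min(s,1)).
\]
On $B_{2\sigma}$ we have $\nabla\cdot X\ge\frac1{2L}\mathbf 1_{\{|\nu\cdot(v-w)|\le L\}}-\frac1\sigma$, and this slab contains the tube.
\end{proof}

In the following Faber-Krahn inequality, the missing radial diffusion is supplied by the set on which the function lives.

\begin{lem}\label{FK}
Let $|w-x|\ge8L$, and let $\varphi$ be a Lipschitz function vanishing outside a measurable set $E\subset x+B_L$. Then
\[
\|\varphi\|_{L^2}^2\le C\Big(\frac{|E|}{L^3}\Big)^{1/7}\Big[L^2\int|\Pi(v-w)\nabla\varphi|^2+\int\A[\mathbf 1_E]\nabla\varphi\cdot\nabla\varphi\Big].
\]
\end{lem}

\begin{proof}
By scaling, take $x=0$ and $L=1$. Call $\mathcal A$ the bracket. Let $\Sigma_s$ be the sphere of centre $w$ and radius $s$, and let $\alpha(s)\le C$ be the area of $E\cap\Sigma_s$. Set
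\[
\eta(s)=\int_{\Sigma_s}\varphi^2,\qquad\mathsf a=\|\alpha\|_{L^3(\mathrm ds)},\qquad\text{so that }\mathsf a^3\le C|E| .
\]

Let $v\in B_1$ and $|\xi|=1$, and let $P$ be a plane containing $w$ and the line $v+\R\xi$. The points of $\Sigma_s\cap B_1$ within distance $d$ of $P$ have area at most $Cd$. Therefore
\[
\A[\mathbf 1_E](v)\xi\cdot\xi\ge\frac18\int_E\operatorname{dist}(v_*,P)^2\dd v_*\ge c\,\mathsf a^3 .
\]
Integrating $\eta'$ and using Poincar\'e's inequality in $B_1$, we get
\[
\|\eta\|_{L^\infty}\le C\|\varphi\|_{L^2}\|\nabla\varphi\|_{L^2}\le C\|\varphi\|_{L^2}\,\mathcal A^{1/2}\mathsf a^{-3/2}.
\]

The caps $\Sigma_s\cap B_1$ are uniformly bi-Lipschitz to planar discs. The planar Faber-Krahn inequality thus gives $\eta(s)\le C\alpha(s)\int_{\Sigma_s}|\Pi(v-w)\nabla\varphi|^2$. By the Cauchy-Schwarz and H\"older inequalities,
\[
\|\varphi\|_{L^2}^4\le C\mathcal A\int\alpha\eta\dd s\le C\mathcal A\,\mathsf a\,\|\eta\|_{L^\infty}^{1/3}\|\varphi\|_{L^2}^{4/3}\le C\mathcal A^{7/6}\mathsf a^{1/2}\|\varphi\|_{L^2}^{5/3}.
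\]
Hence $\|\varphi\|_{L^2}^2\le C\mathsf a^{3/7}\mathcal A$.
\end{proof}

\section{Localised entropy and Fisher information}\label{sec:loc}

\subsection{A regularisation}\label{sec:reg}
The differential inequalities of this section are meant in integrated form. To prove them, it is enough to bound the derivative of the functional at an admissible $g\le2$ in the direction $\Q_\eps(g)$. Let us justify this.

Put $g=f+\eta\langle v\rangle^{-4}$. Then $\partial_tg=\Q_\eps(g)+\psi$, where $|\psi|+|\nabla\psi|\le C_f\,\eta\langle v\rangle^{-4}$. The contribution of $\psi$ to the entropy is $O(\eta|\log\eta|)$. With $p=\nabla\log g$, its contribution to $\I_{\rho,N}$ is
\[
\Big|\int\chi\big(2p\cdot\nabla\psi-|p|^2\psi\big)\Big|\le C_f\int\chi\,\eta\langle v\rangle^{-4}(1+|p|^2).
\]
Now $g|p|^2\le2\|D^2g\|_{L^\infty}$, and $\nabla f=0$ where $f=0$. So $\eta\langle v\rangle^{-4}|p|^2$ is bounded and tends to $0$ pointwise. For $N>3$ the weight $\chi$ is integrable, and dominated convergence applies, also to $\I_{\rho,N}(g)$. Dissipation terms pass to the limit $\eta\to0$ by Fatou's lemma.

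In the proofs below, the admissible function is again called $f$.

\subsection{Entropy estimate}
Define
\[
h=\log\frac f{1+\eps f},\qquad s(f)=\int_0^f\log\frac x{1+\eps x}\dd x,\qquad\Hh_{\rho,N}=\int\chi\,s(f).
\]
Under \eqref{setting}, $f\log f-2f\le s(f)\le f\log f\le0$. As in \cite{DV,Des}, we bound the entropy production from below by means of a kernel of Maxwellian type. Put
\[
\G_{\rho,N}=\iint\chi\,f_*\,\frac{|z\times\nabla f|^2}{(\ell+\ell_*)^3\,f}.
\]
Restricting this integral to $|v|\le2\sigma$ and $|v_*|\ge R/2$ gives
\begin{equation}\label{GJ}
\G_{\rho,N}\ge c\,\lambda(t,R/2)\,J(\sigma,R)\qquad\text{if }\rho\le R,\quad\sigma\le\min(2\rho,R/16).
\end{equation}

\begin{lem}\label{entropy}
One has
$\displaystyle\ \ddt\Hh_{\rho,N}+c\,\G_{\rho,N}\le C\kappa_\rho\int\chi f\,(1+\log^2f).$
\end{lem}

\begin{proof}
Set $\omega=\sqrt\chi$, $\Omega=\omega-\omega_*$, $\Theta=\omega/\ell+\omega_*/\ell_*$ and
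\[
\Xi=\omega\nabla h-\omega_*\nabla h_*,\qquad\D_\omega=\frac12\iint FF_*\,a\Xi\cdot\Xi .
\]
The weight $\omega$ is a convex nonincreasing function of $\ell$, and $\ell$ is $1$-Lipschitz. Hence $|\Omega|\le Cr\Theta$. Also
\begin{equation}\label{Theta}
\iint ff_*\,r^{-1}\Theta^2\le4\kappa_\rho\M_{\rho,N}.
\end{equation}
We have $F\nabla h=\nabla f$ and $\omega(\nabla h-\nabla h_*)=\Xi-\Omega\nabla h_*$. After symmetrisation,
\begin{multline*}
\int\chi h\,\Q_\eps(f)=-\iint FF_*\,a(\Xi-\Omega\nabla h_*)\cdot(\omega\nabla h+2h\nabla\omega)\\
=-\D_\omega-2\iint FF_*h\,a\Xi\cdot\nabla\omega+\frac12\iint\Omega^2a\nabla f_*\cdot\nabla f+2\iint\Omega Fh\,a\nabla f_*\cdot\nabla\omega .
\end{multline*}
By Young's inequality, the second term is at most $\frac12\D_\omega+C\kappa_\rho\int\chi fh^2$. In the last two terms we move the derivatives off $f$ and $f_*$, using
\[
|\nabla\nabla_*(\Omega^2a)|\le Cr^{-1}\Theta^2,\qquad|\nabla_*(\Omega a)|\le Cr^{-1}\Theta .
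\]
By \eqref{Theta}, these two terms are at most $C\kappa_\rho\int\chi f(1+h^2)$.

Since $r\le\ell+\ell_*$, we have $a\ge\tilde a:=r^2(\ell+\ell_*)^{-3}\Pi$. Moreover $|\nabla\nabla_*(\omega\omega_*\tilde a)|\le Cr^{-1}\Theta^2$. Therefore
\begin{equation}\label{DG}
\D_\omega\ge\iint\chi\frac{F_*}F\,\tilde a\nabla f\cdot\nabla f-\iint\omega\omega_*\,\tilde a\nabla f\cdot\nabla f_*\ge c\,\G_{\rho,N}-C\kappa_\rho\M_{\rho,N}.
\end{equation}
This proves the lemma.
\end{proof}

\begin{cor}\label{corent}
Let $\rho,N\ge2$ and $\delta:=\int_{-\tau}^0\kappa_\rho\le1$. Put $\mathsf M=(1+\M_{\rho,N-1}(0))\log^2\rho$. Then for $t\in[-\tau,0]$
\begin{equation}\label{ent}
-\Hh_{\rho,N}(t)+c\int_t^0\G_{\rho,N}\le C\delta\mathsf M+C+C\int\chi f(0)\log(2+|v|)\le C\mathsf M .
\end{equation}
\end{cor}

\begin{proof}
Distinguishing whether $f\ge\langle v\rangle^{-8}$ or not, we find for $j=1,2$
\[
f(1+|\log f|^j)\le Cf\log^j(2+|v|)+C\langle v\rangle^{-4}.
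\]
Moreover $\log^2(2+|v|)\le C(\ell/\rho)\log^2\rho$. It remains to integrate Lemma \ref{entropy} on $[t,0]$ and to use Lemma \ref{freeze}(1).
\end{proof}

\subsection{Fisher information for the classical operator}
We use one result of Guillen and Silvestre \cite[Section 9]{GS}, written there with rotation vector fields. For every smooth \emph{even} function $u$ on $\mathbb S^2$,
\begin{equation}\label{sphere}
\int_{\mathbb S^2}e^u\big(|\nabla_{\mathbb S^2}^2u|^2+|\nabla_{\mathbb S^2}u|^2\big)\ge\frac{19}4\int_{\mathbb S^2}e^u|\nabla_{\mathbb S^2}u|^2 .
\end{equation}
Step 3 below reorganises their computation, which corresponds to $\chi=1$. The new point is the cancellation in Step 4.

\begin{proof}[Proof of Proposition \ref{fisher}]
Write $f$ for $g$, and put $p=\nabla\log f$, $H=D^2\log f$ and
\[
\mathcal R=\kappa_\rho\int\chi f\,(|p|^2+\ell^{-2}).
\]
In the direction $\nabla\cdot(fW)$, the variation of $\log f$ is $\nabla\cdot W+W\cdot p$. Integrating by parts,
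\begin{equation}\label{var}
\langle\I'_{\rho,N}(f),\nabla\cdot(fW)\rangle=-2\int\chi f\,\partial_kW_iH_{ik}-2\int f\,\partial_kW_i\,\partial_i\chi\,p_k-\int f|p|^2\,W\cdot\nabla\chi .
\end{equation}
For $\Q_0$ we have $W=\int f_*\,a(p-p_*)\dd v_*$. We shall use
\begin{equation}\label{da}
\partial_ka_{ij}=-r^{-2}\big(e_k\Pi_{ij}+\Pi_{ik}e_j+e_i\Pi_{jk}\big).
\end{equation}

A bar denotes evaluation at $\bar v=(v+v_*)/2$. Let $\delta\le1/4$ be chosen in Step 3, depending only on $N$. Take smooth nonnegative functions $\vartheta,\vartheta'$ of $r/(\delta\bar\ell)$ with $\vartheta^2+\vartheta'^2=1$, such that $\vartheta=1$ for $r\le\delta\bar\ell$ and $\vartheta=0$ for $r\ge2\delta\bar\ell$. We split $a=\theta a+\theta'a$, where $\theta=\vartheta^2$ and $\theta'=\vartheta'^2$.

\smallskip\noindent\emph{Step 1: distant collisions.}
The kernel $\theta'a$ gives $W=A'p-B'$, where
\[
A'=\int f_*\,\theta'a\dd v_*,\qquad B'=-\int f_*\,\nabla_*\cdot(\theta'a)\dd v_* .
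\]
On the support of $\theta'$ we have $\ell\le Cr$. Hence $|D^jA'|\le C\kappa_\rho\ell^{2-j}$ and $|D^jB'|\le C\kappa_\rho\ell^{1-j}$ for $j\le2$. The contribution of $B'$ to \eqref{var} is
\[
-2\int\chi p_k\,\partial_i(f\partial_kB'_i)+\int f|p|^2B'\cdot\nabla\chi\le C\mathcal R .
\]
For $W=A'p$, the last term of \eqref{var} equals $\int f\,[\,|p|^2\nabla\cdot(A'\nabla\chi)+2\nabla\chi\cdot A'Hp\,]$. Its part containing $H$ cancels with that of the second term of \eqref{var}. What remains is
\[
-2\iint\chi ff_*\big[\theta'r^{-1}|\Pi H|^2+\partial_k(\theta'a_{ij})\,p_jH_{ik}\big]+O(\mathcal R).
\]
By \eqref{da} and the symmetry of $H$, we have $|\partial_k(\theta'a_{ij})p_jH_{ik}|\le C\vartheta'r^{-2}|p|\,|\Pi H|$. Young's inequality bounds the total by $C\mathcal R$.

\smallskip\noindent\emph{Step 2: notation for close collisions.}
Set $q=p-p_*$ and $P=p+p_*$. Decompose $q/r=\gamma e+y$ with $y\perp e$, and put
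\[
V=H-\gamma\,\mathrm{Id},\qquad V_*=H_*-\gamma\,\mathrm{Id},\qquad S=V+V_* .
\]
Exchanging $v$ and $v_*$ changes the sign of $e$ and $y$ and preserves $\gamma$. The kernel $\theta a$ gives $W=\int f_*\theta y\dd v_*$, and \eqref{da} yields
\begin{equation}\label{dy}
\partial_ky_i=r^{-1}\big[(\Pi V)_{ik}-e_ky_i-e_iy_k\big].
\end{equation}
Introduce the measure $\mathrm d\nu=ff_*r^{-1}\dd v\dd v_*$ and
\[
Z=|\Pi V|+|\Pi V_*|+|y|,\qquad Y=\bar\ell^{-1}\big(|p|+|p_*|+\bar\ell^{-1}\big),\qquad\mathcal E=\int\theta\bar\chi Z^2\dd\nu .
\]
On the support of $\theta$, the values of $\chi$ at $v$, $v_*$ and $\bar v$ are comparable, and so are those of $\ell$. Hence $\int_{\operatorname{supp}\theta}\bar\chi Y^2\dd\nu\le C\mathcal R$.

We write $\simeq$ for equality up to $C_\delta(\sqrt{\mathcal E\mathcal R}+\mathcal R)$. Any $\nu$-integrand bounded by $C_\delta\vartheta\bar\chi\,Y(Z+Y)$ is thus negligible. Notice that
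\[
|\nabla\theta|\le C\vartheta/r,\qquad r|\gamma|\le\bar\ell\,Y,\qquad|y|+|\gamma|\le C_\delta Y\ \text{ on the support of }\nabla\theta .
\]

Call $T_1,T_2,T_3$ the three terms of \eqref{var} for this $W$. By \eqref{dy}, $|\nabla(\theta y)|\le C\vartheta Z/r$. Hence $T_2\simeq0$.

\smallskip\noindent\emph{Step 3: the term $T_1$.}
The part of $T_1$ containing $\nabla\theta$ involves $H$ only through $\Pi H$, and is negligible. By \eqref{dy},
\[
T_1\simeq-2\int\theta\chi\,\big[\,|\Pi V|^2-2y\cdot Ve+\gamma\,\Pi:V\,\big]\dd\nu .
\]
We have $|\chi-\bar\chi|\le C_N\bar\chi\,r/\bar\ell$. Replacing $\chi$ by $\bar\chi$ thus costs at most $C_N\delta\mathcal E$ in the first two terms, and is negligible in the third. After this replacement and a symmetrisation, the integral becomes
\[
T_1'=-\int\theta\bar\chi\,\Big[\tfrac12|\Pi(H-H_*)|^2+\tfrac12|\Pi S|^2-2y\cdot Se+\gamma\,\Pi:S\Big]\dd\nu .
\]

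Let $\partial=\nabla-\nabla_*$. Then $\partial(ff_*)=ff_*\,q$, $\partial q=H+H_*$, $\partial r=2e$, $\partial e=2\Pi/r$ and $\partial\bar v=0$. It follows that
\[
r\,\partial\cdot(\gamma y)=\gamma\,\Pi:S+y\cdot Se+2|y|^2,\qquad r\,\partial\cdot(|y|^2e)=2y\cdot Se .
\]
The bounded field $X=\theta\bar\chi\,(\gamma y-|y|^2e)$ is orthogonal to $q$. Hence $\iint ff_*\,\partial\cdot X=0$, which means
\[
\int\theta\bar\chi\,\gamma\,\Pi:S\dd\nu\simeq\int\theta\bar\chi\,\big(y\cdot Se-2|y|^2\big)\dd\nu .
\]
Therefore
\[
T_1'\simeq-\frac12\int\theta\bar\chi\,\Big[|\Pi(H-H_*)|^2+|\Pi S\Pi|^2+|\Pi Se-y|^2-5|y|^2\Big]\dd\nu .
\]

For fixed $(\bar v,r)$, the function $u(e)=\log f(\bar v+\frac r2e)+\log f(\bar v-\frac r2e)$ is even, and
\[
\nabla_{\mathbb S^2}u=\tfrac{r^2}2\,y,\qquad\nabla^2_{\mathbb S^2}u=\tfrac{r^2}4\,\Pi S\Pi .
\]
The weight $\theta\bar\chi$ does not depend on $e$. So \eqref{sphere} gives $\int\theta\bar\chi|\Pi S\Pi|^2\dd\nu\ge15\int\theta\bar\chi|y|^2\dd\nu$. The last integral in the expression of $T_1'$ is then at least $c\,\mathcal E$, with $c$ absolute. We now fix $\delta$ small enough to absorb $C_N\delta\mathcal E$, and obtain
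\[
T_1\le-c\,\mathcal E+C\big(\sqrt{\mathcal E\mathcal R}+\mathcal R\big).
\]

\smallskip\noindent\emph{Step 4: the term $T_3$.}
Since $ff_*\,y=r^{-1}\Pi\,\partial(ff_*)$ and $\partial(\theta/r)$ is parallel to $e$,
\[
T_3=\int\theta\,\Big[2\nabla\chi\cdot\Pi Hp-\frac4r\,(e\cdot\nabla\chi)|p|^2+|p|^2\,\Pi:D^2\chi\Big]\dd\nu .
\]
Let $\xi=\nabla\chi(\bar v)$, so that $|\xi|\le C\bar\chi/\bar\ell$ and $|\nabla\chi-\xi|\le C\bar\chi\,r/\bar\ell^2$. We replace $\nabla\chi$ by $\xi$ and $H$ by $\gamma\,\mathrm{Id}$, with negligible errors. Then we symmetrise, using $|p|^2-|p_*|^2=r(\gamma e+y)\cdot P$. With $K=\xi-3(\xi\cdot e)e$, this gives
\[
T_3\simeq\int\theta\,\big[\gamma\,\xi\cdot\Pi P-2(\xi\cdot e)(\gamma e+y)\cdot P\big]\dd\nu\simeq\int\theta\,\gamma\,K\cdot P\dd\nu=2\int\theta\,\gamma\,K\cdot p\dd\nu .
\]
This term is of first order in $1/\bar\ell$, and $\gamma$ is not controlled by $Z$. We use the identity $2\gamma=\Pi:H_*-\Pi:V_*$. Since $H_*$ does not depend on $v$, we can integrate by parts in $v$:
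\[
T_3\simeq\int\theta\,(\Pi:H_*)\,K\cdot p\dd\nu=-\iint ff_*\,H_*:\partial_{v_i}\big(\theta\,r^{-1}K_i\,\Pi\big).
\]

When the derivative falls on $\theta$ or on $\xi$, the $\nu$-integrand is at most $C\vartheta\bar\chi\,\bar\ell^{-2}(Z+|q|/r)$. The part with $Z$ is negligible. For the other part, $r^{-2}=-\nabla_*\cdot(e/r)$ gives
\[
\int\vartheta f_*\,r^{-2}\dd v_*\le C\int_{\operatorname{supp}\theta}f_*\,r^{-1}\big(|p_*|+\bar\ell^{-1}\big)\dd v_* .
\]
Multiplying by $\chi\ell^{-2}f|p|$, integrating and using symmetry, we see that this part is $O(\mathcal R)$.

For frozen $\xi$, one computes $\partial_i(r^{-1}K_i)=-4r^{-2}\,\xi\cdot e$ and $K_i\partial_i\Pi=-r^{-1}(\Pi\xi\otimes e+e\otimes\Pi\xi)$. Hence
\[
T_3\simeq\int\theta\,r^{-1}\,\Gamma:H_*\dd\nu,\qquad\Gamma=4(\xi\cdot e)\Pi+2\,\Pi\xi\otimes e .
\]
The matrix $\Gamma$ is odd under the exchange of $v$ and $v_*$, and $\Pi\Gamma=\Gamma$. Let $\bar\partial=\nabla+\nabla_*$. Then $\bar\partial_jy_i=r^{-1}(\Pi(H-H_*))_{ij}$ and $\bar\partial(ff_*)=ff_*P$. We conclude that
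\[
T_3\simeq-\frac12\int\theta\,\Gamma_{ij}\,\bar\partial_jy_i\dd\nu=\frac12\int y_i\,\big[\theta\,\Gamma_{ij}P_j+\bar\partial_j(\theta\,\Gamma_{ij})\big]\dd\nu\simeq0 .
\]
Adding Steps 1 to 4 and using Young's inequality ends the proof.
\end{proof}

\subsection{The quantum correction}
\begin{cor}\label{fisherq}
Let $K\ge 4$ and $1\le\rho\le K$. On any time interval where $\kappa_\rho\le K$ and $m(t,K)\ge1/K$,
\[
\ddt\I_{\rho,105}\le C\kappa_\rho\big(\I_{\rho,105}+\rho^{-2}\M_{\rho,105}\big)+C_K\,\eps .
\]
\end{cor}

\begin{proof}
We have $\Q_\eps(f)=\Q_0(f)+\eps(\psi_1+\psi_2)$, where
\[
\psi_1=\nabla\cdot\big(f\A[f^2]p\big),\qquad\psi_2=-2f^2\,\B[f]\cdot p+8\pi f^3 .
\]
By \eqref{ellip} and the Cauchy-Schwarz inequality, $\A[f^2]\ge c_K\ell^{-3}\mathrm{Id}$. By \eqref{coef}, the coefficients $\A[f^2]$, $\nabla\A[f^2]$ and $\B[f]$ are bounded by $C_K\ell^2$.

We use \eqref{var} for $\psi_1$. For $\psi_2$ we use $\langle\I',\psi_2\rangle=-\int\psi_2\,(2\nabla\cdot(\chi p)+\chi|p|^2)$. With $X=1+|p|+|H|^{1/2}$, this gives
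\[
\langle\I_{\rho,105}',\psi_1+\psi_2\rangle\le\int\chi f\,\big(-c_K\ell^{-3}|H|^2+C_K\ell^2X^3\big).
\]
Write $f|p|^4=|p|^2p\cdot\nabla f$, integrate by parts and use Young's inequality. We obtain
\[
\int\chi\ell^{-3}fX^4\le C\int\chi\ell^{-3}f\,(1+|H|^2).
\]
By Young's inequality again, the quantum term is at most $C_K\eps\int\chi\ell^{17}f\le C_K\eps$. Proposition \ref{fisher} bounds the classical term.
\end{proof}

\section{Level set analysis near a maximum}\label{sec:DG}

For $k>0$ put $f_k=(f-k)_+$. The following energy inequality is a local, bosonic counterpart of \cite[Lemma 4.1]{ABDL}. As there, the quantum factor is absorbed into a primitive.

\begin{lem}\label{cacc}
Let $\phi(t,v)\in[0,1]$ be smooth and compactly supported in $v$. Then
\[
\ddt\|\phi f_k\|_{L^2}^2+2\int\A[f]\nabla(\phi f_k)\cdot\nabla(\phi f_k)\le C\int_{\{f>k\}\cap\operatorname{supp}\phi}\big(1+|\partial_t\phi|+\U[f]\,|\nabla\phi|^2\big).
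\]
\end{lem}

\begin{proof}
Test the equation with $\phi^2f_k$. The diffusion gives
\[
-\int\A[F]\nabla(\phi f_k)\cdot\nabla(\phi f_k)+\int f_k^2\,\A[F]\nabla\phi\cdot\nabla\phi,
\]
and $\A[f]\le\A[F]\le2\A[f]$. Next, $F\nabla f_k=\nabla\Phi$ with $\Phi=\int_k^{k+f_k}x(1+\eps x)\dd x\le2f_k$. So the drift gives
\[
8\pi\int\phi^2f\Phi+\int(Ff_k-\Phi)\,\B[f]\cdot\nabla\phi^2 .
\]
We conclude with \eqref{coef}.
\end{proof}

We now show that a maximum point carries a definite amount of mass. No lower bound on the smallest eigenvalue of $\A[f]$ is available, and Lemma \ref{FK} takes the place of the Sobolev inequality.

\begin{prop}\label{cluster}
There is an absolute $\delta_0>0$ with the following property. Assume \eqref{setting} with $T\ge1$, $f(0,0)=1$ and $\mu(0,1)=1$. Then there is $t_1\in[-1,0]$ such that $m(t_1,8)\ge\delta_0$ and $\mu(t_1,1)\le2$.
\end{prop}

\begin{proof}
By Lemma \ref{freeze}(2), for $t\in[-c_0,0]$ we have $\frac12\le\mu(t,1)\le2$, and $\U[f]\le C$ on $B_1$. Suppose that $m(t,8)<\delta_0\le\frac14$ on this whole interval. Then $\lambda(t,8)\ge\frac14$.

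Let $\varphi$ be Lipschitz and vanish outside a set $E\subset B_1\cap\{f(t)\ge\frac12\}$. The integral $\int\A[f]\nabla\varphi\cdot\nabla\varphi$ dominates both
\[
c\inf_{|w|\ge8}\int|\Pi(v-w)\nabla\varphi|^2\qquad\text{and}\qquad\frac12\int\A[\mathbf 1_E]\nabla\varphi\cdot\nabla\varphi .
\]
So Lemma \ref{FK} gives
\begin{equation}\label{FK2}
\|\varphi\|_{L^2}^2\le C|E|^{1/7}\int\A[f]\nabla\varphi\cdot\nabla\varphi .
\end{equation}

For $j\ge0$, set
\[
k_j=\tfrac34-2^{-j-2},\quad r_j=\tfrac12+2^{-j-1},\quad Q_j=(-c_0r_j,0]\times B_{r_j},\quad Y_j=|Q_j\cap\{f>k_j\}| .
\]
Let $\phi_j$ be a cutoff supported in $Q_j$ and equal to $1$ on $Q_{j+1}$, with first derivatives $O(2^j)$. Put $\varphi_j=\phi_jf_{k_j}$. Lemma \ref{cacc} yields
\[
\sup_t\|\varphi_j\|_{L^2}^2+\iint\A[f]\nabla\varphi_j\cdot\nabla\varphi_j\dd v\dd t\le C4^jY_j .
\]
Where $\varphi_{j+1}>0$ we have $\varphi_j\ge2^{-j-3}$. Hence $|\{\varphi_{j+1}(t)>0\}|\le C16^jY_j$ for every $t$. Applying \eqref{FK2} to $\varphi_{j+1}$, we find
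\[
Y_{j+2}\le C4^j\iint\varphi_{j+1}^2\dd v\dd t\le C\,32^j\,Y_j^{8/7}.
\]
Also $Y_0\le2\delta_0$. If $\delta_0$ is small enough, then $Y_j\to0$, and so $f(0,0)\le\frac34$ by continuity. This is a contradiction.
\end{proof}

\section{Pointwise bounds}\label{sec:point}

In Sections \ref{sec:iso} and \ref{sec:all} we assume, besides \eqref{setting}, that
\begin{equation}\label{norm}
m(0,1)\ge c_1:=\delta_0/8^3,\qquad\mu(0,1)\le1 .
\end{equation}
Then $c_1\le m(0,R)\le\mu(0,R)\le R$ for all $R\ge1$. We fix $\beta=1/100$. The isolation of the cluster at scale $R$ is expressed by
\begin{equation}\label{iso}
R\,\lambda(0,R)<R^{-\beta}\mu(0,R).
\end{equation}

\subsection{Isolation on a bounded range of scales}\label{sec:iso}
\begin{prop}\label{isolation}
There is an absolute $R_0\geq 2$ with the following property. For every $R_1\ge R_0$ there is $\eps(R_1)>0$ such that, if $\eps\le\eps(R_1)$ and $T\ge R_1^2$, then \eqref{iso} holds for all $R\in[R_0,R_1]$.
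\end{prop}

\begin{proof}
Suppose that \eqref{iso} fails for some $R\in[R_0,R_1]$. The notation $o(1)$ stands for a quantity bounded by an absolute function of $R$ which vanishes at infinity. We take $R_0$ large. Put
\[
\mu=\mu(0,R)\in[c_1,R],\qquad\tau=R^{2-2\beta}\mu^{-2/3}\le T,\qquad\Lambda=\tfrac12R^{-1-\beta}\mu .
\]
By Lemma \ref{freeze}, on $[-\tau,0]$,
\begin{equation}\label{heat}
\mu(t,R)\le2\mu,\qquad\tau\kappa_R(t)\le CR^{-2\beta},\qquad\lambda(t,R/2)\ge\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 1: the collision frequency at a smaller scale.}
Apply Corollary \ref{corent} with $(\rho,N)=(R,2)$, and recall that $\Hh_{R,2}\le0$. Together with \eqref{GJ} it gives
\[
\int_{-\tau}^0J(R/16,R)\dd t\le C\mu\Lambda^{-1}\log^2R .
\]
On $B_{R/32}$, Lemma \ref{tube} shows that $\U[f]\le C\sqrt{\mu J(R/16,R)}+C\mu/R$. Hence
\[
\int_{-\tau}^0\sup_{B_{R/32}}\U[f]\dd t\le C\mu\sqrt{\tau/\Lambda}\,\log R+C\tau\mu/R\le C\rho_0^2\,R^{-\beta/2}\log R,
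\]
where $\rho_0:=R^{3/4}\mu^{1/12}\le R^{5/6}$. Outside $B_{R/32}$ we have $\U[f]\le C\kappa_R|v|^2$. Using \eqref{heat}, we obtain
\begin{equation}\label{clock}
\int_{-\tau}^0\kappa_\rho\dd t=o(1)\qquad\text{for every }\rho\ge\rho_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: choice of the scale.}
Let $\rho$ maximise $\sigma\mapsto\sigma^{-100}m(0,\sigma)$ on $[\rho_0,\infty)$, and put $n=m(0,\rho)\in[c_1,\rho]$. Comparison with $\sigma=\rho_0$ gives $(\rho/\rho_0)^{99}\le\rho_0/c_1$. Hence
\[
\rho\le R^\beta\rho_0\le R/32 .
\]
Comparison with $\sigma=2^j\rho$ gives $\M_{\rho,101}(0)\le Cn$. By \eqref{clock} and Lemma \ref{freeze}(1),
\begin{equation}\label{inner}
\M_{\rho,101}(t)\le Cn,\qquad m(t,2\rho)\ge n/2\qquad\text{on }[-\tau,0].
\end{equation}

\smallskip\noindent\emph{Step 3: a time with small Fisher information.}
As in \cite{DGGL}, we find such a time by means of an entropy with a heavier weight. By Corollary \ref{corent}, there is $t_*\in[-\tau,0]$ at which
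\[
\G_{\rho,102}\le Cn\,\tau^{-1}\log^2R .
\]
At this time \eqref{GJ} gives $J(2\rho,R)\le Cn(\Lambda\tau)^{-1}\log^2R$. Notice that $\Lambda\tau\le R\mu^{1/3}\le\rho^2$.

Set $L=c\sqrt{\Lambda\tau}/\log R$ with $c$ small. By Lemma \ref{tube} with $\sigma=2\rho$, a tube of radius $L$ carries a mass at most $n/4$ inside $B_{2\rho}$. By \eqref{inner}, for every $v$ the velocities $v_*\in B_{2\rho}$ with $|z\times\nabla f|\ge L|\nabla f|$ thus have mass at least $n/4$. For these, $\ell+\ell_*\le4\ell$. Since $\ell^{-3}\chi_{\rho,102}=\rho^{-3}\chi_{\rho,105}$, we get $\G_{\rho,102}\ge c\,nL^2\rho^{-3}\I_{\rho,105}$. Therefore
\[
\I_{\rho,105}(t_*)\le C\,\frac{\rho^3\log^4R}{\Lambda\tau^2}\le CR^{8\beta-\frac34}\mu^{\frac7{12}}\log^4R\le CR^{8\beta-\frac16}\log^4R=o(1).
\]

\smallskip\noindent\emph{Step 4: conclusion.}
We have $\kappa_\rho\le R^2\kappa_R\le CR$. With \eqref{inner}, this shows that Corollary \ref{fisherq} applies on $[t_*,0]$, for some $K$ depending only on $R_1$. By \eqref{clock} and Gronwall's lemma,
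\[
\I_{\rho,105}(0)\le C\,\I_{\rho,105}(t_*)+Cn\rho^{-2}+C(R_1)\,\eps .
\]
Recall that $n\le\rho$. The Sobolev inequality now gives
\[
c_1\le m(0,1)\le C\big\|\sqrt{\chi_{\rho,105}f(0)}\big\|_{L^6}^2\le C\big(\I_{\rho,105}(0)+n\rho^{-2}\big)\le o(1)+C(R_1)\,\eps .
\]
This is false if we take first $R_0$ large and then $\eps(R_1)$ small.
\end{proof}

\subsection{Isolation at all scales}\label{sec:all}
The error in Corollary \ref{fisherq} accumulates in time, so the previous argument stops at a finite scale. Beyond that scale we use only the entropy, which needs no smallness of $\eps$.

\begin{prop}\label{allscales}
There are absolute constants $k>0$ and $R_1\ge R_0$ with the following property. Let $R\ge R_1$ and $\tau=R^{3/2}\le T$. Assume that \eqref{iso} holds at every scale in $[R_0,R)$. Then $\|f(-\tau)\|_{L^\infty}\ge k$, and \eqref{iso} holds at scale $R$.
\end{prop}

\begin{proof}
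\emph{Step 1: the cluster persists backward in time.}
By assumption, $\partial_\sigma\log\mu(0,\sigma)\le\sigma^{-1-\beta}$ on $[R_0,R]$. Since $R_0$ is absolute, it follows that
\[
\mu(0,R)\le C,\qquad\sigma\lambda(0,\sigma)\le C\sigma^{-\beta}\quad\text{for }R_0\le\sigma\le R .
\]
Sum the second bound over dyadic shells, and use it with $\sigma=R$ for $|v|\ge R$. This gives
\[
\int\chi_{R,2}\,f(0)\log(2+|v|)\le C .
\]
For $R_1$ large, Lemma \ref{freeze} shows that on $[-\tau,0]$
\[
\mu(t,R)\le C,\qquad\kappa_R\le CR^{-2},\qquad m(t,R/32)\ge c_1/2 .
\]
We now use the first inequality of \eqref{ent} with $(\rho,N)=(R,2)$. There $\delta\mathsf M\le CR^{-1/2}\log^2R\le C$, so that
\begin{equation}\label{back}
\sup_{t\in[-\tau,0]}\int_{B_R}f\log\frac1f\le C,\qquad\int_{-\tau}^0\G_{R,2}\dd t\le C .
\end{equation}
The mass of $B_R\cap\{f<2k\}$ is therefore at most $C/|\log2k|$. We fix $k$ so that this is at most $c_1/4$. Then
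\begin{equation}\label{dense}
|B_{R/32}\cap\{f(t)\ge2k\}|\ge c_1/4\qquad\text{for all }t\in[-\tau,0].
\end{equation}
This proves the first claim.

\smallskip\noindent\emph{Step 2: a persistent cluster is isolated.}
Suppose that \eqref{iso} fails at $R$. Lemma \ref{freeze}(1) then gives $\lambda(t,R/2)\ge cR^{-1-\beta}$ on $[-\tau,0]$. By \eqref{GJ} and \eqref{back}, the time average of $J(R/16,R)$ is at most $CR^{\beta-1/2}$.

On $B_R$ we have $\U[f]\le C$, and $|B_R\cap\{f>k\}|\le C$. Apply Lemma \ref{cacc} with $\phi=\zeta(2v/R)$. It shows that the time average of $\int_{B_{R/8}}\A[f]\nabla f_k\cdot\nabla f_k$ is at most $C$. Since $f\le1$, there are a time and a point $w$ with $|w|\ge R/2$ such that
\[
\int_{B_{R/8}}|\Pi(v-w)\nabla f|^2\le CR^{-1/3},\qquad\int_{B_{R/8}}\A[f]\nabla f_k\cdot\nabla f_k\le C .
\]

Let $L=R^{1/6}$. For $x\in B_{R/16}$, apply Lemma \ref{FK} to $\varphi=\zeta(2(v-x)/L)\,f_k$ and $E=\{\varphi>0\}$. Here $|E|\le C$ and $\A[\mathbf 1_E]\le k^{-1}\A[f]$. Integrating in $x$ and dividing by $L^3$, we get
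\[
\int_{B_{R/32}}f_k^2\le CL^{-3/7}\big(L^2R^{-1/3}+1\big)\le CR^{-1/14}.
\]
For $R_1$ large, this contradicts \eqref{dense}.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
Let $R_1$ and $k$ be given by Proposition \ref{allscales}, and put $\eps_0=\min(1,\eps(R_1))$.

Using \eqref{scaling}, we move a maximum point to the origin. We obtain a solution satisfying \eqref{setting} on some interval $[-T,0]$, with $\eps\le\eps_0$ and $f(0,0)=1$. We must bound $\|f(-T)\|_{L^\infty}$ from below by an absolute constant.

If $T\le R_1^2+1$, then \eqref{ode} gives $\|f(-T)\|_{L^\infty}\ge(1+16\pi T)^{-1}$, which suffices.

Let $T>R_1^2+1$. The continuous function $L^{-3}\mu(0,L)$ tends to $\infty$ as $L\to0$ and to $0$ as $L\to\infty$. After a dilation we may thus assume that $\mu(0,1)=1$. Take the time $t_1$ of Proposition \ref{cluster} as the new origin, and apply \eqref{scaling} with $L=8$. Then \eqref{setting} and \eqref{norm} hold, with a new $T\ge R_1^2$.

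By Proposition \ref{isolation}, \eqref{iso} holds on $[R_0,R_1]$. Both sides of \eqref{iso} are continuous in $R$. Proposition \ref{allscales} then shows that there is no first scale $R\le T^{2/3}$ at which \eqref{iso} fails. The same proposition with $R=T^{2/3}$ gives $\|f(-T)\|_{L^\infty}\ge k$. \qed

\section{Long-time behaviour}\label{sec:long}

The main point is that no energy escapes to infinity. We compare the entropy production with a slowly growing moment, an idea which goes back to Toscani and Villani \cite{TV}.

\begin{proof}[Proof of Theorem \ref{relax}]
In this proof the constants depend on $f$ and $\eps$. Put
\[
\Hh(f)=\int s(f),\qquad\D=\frac12\iint\frac{|\Pi(F_*\nabla f-F\nabla f_*)|^2}{r\,FF_*}.
\]
Arguing as in Section \ref{sec:reg}, we have $\ddt\Hh+\D\le0$. The mass and energy bound $\Hh$ from below. So $\D$ is integrable in time, and there are $t_n\to\infty$ with $t_n\D(t_n)\to0$. Set $f_n=f(t_n)$.

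\smallskip\noindent\emph{Step 1: tightness of the energy.}
The mass of $\{|v_*|\ge|v|/2\}$ is at most $C\langle v\rangle^{-2}$. By \eqref{coef}, its contribution to $\U[f](v)$ is at most $C\langle v\rangle^{-4/3}$. Hence $\U[f]\le C\langle v\rangle^{-1}$, and \eqref{weak} gives
\[
\ddt\int f\langle v\rangle^5\le C\int\U[f]\,f\langle v\rangle^3\le C .
\]

For $R$ large, define $\phi$ by $\nabla\phi=\psi v$, where $\psi=(|v|-R)_+^3$. We have $\Pi v=\Pi v_*$, so $\Pi(\nabla\phi-\nabla\phi_*)=(\psi-\psi_*)\Pi v_*$. For $|v_*|\le|v|$, its squared norm is at most $Cr|v|^5|v_*|^2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\Big|\int\Q_\eps(f_n)\,\phi\,\Big|\le C\sqrt{(1+t_n)\,\D(t_n)}\longrightarrow0 .
\end{equation}

We now split \eqref{weak} into three regions.
\begin{itemize}
\item For $|v_*|\le|v|/2$, we have $b\cdot\nabla\phi\le-c\psi/|v|$ and
\[
a:D^2\phi+b\cdot\nabla\phi=-2\psi\,\frac{z\cdot v_*}{r^3}+\frac{3(|v|-R)_+^2\,|\Pi v_*|^2}{r\,|v|}\le C|v||v_*|\,\mathbf 1_{\{|v|\ge R\}} .
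\]
This region contributes at most $C/R-c\int_{|v|\ge2R}f|v|^2$.
\item The region $|v|/2<|v_*|<2|v|$ is symmetric. It contributes at most $C\int_{|v|\ge R/2}f|v|^{3-4/3}\le CR^{-1/3}$.
\item The region $|v_*|\ge2|v|$ contributes at most $C\int_{|v|\ge R}f\le CR^{-2}$.
\end{itemize}
With \eqref{CS}, we obtain $\limsup_n\int_{|v|\ge2R}f_n|v|^2\le CR^{-1/3}$.

\smallskip\noindent\emph{Step 2: identification of the limit.}
The computation \eqref{DG} with $\omega=1$ and $\rho=1$, together with \eqref{ellip}, bounds $f_n$ in $H^1_{\rm loc}$. Along a subsequence, $f_n\to\mathcal B$ weakly in $H^1_{\rm loc}$ and, by Step 1, strongly in $L^1_2$. The limit is bounded and has the mass, momentum and energy of $f$.

Let $X=\nabla\mathcal B/(\mathcal B(1+\eps\mathcal B))$ on $\{\mathcal B>0\}$. Since $\D(t_n)\to0$, we have $X-X_*=\alpha(v,v_*)\,z$ for almost every pair in this set. Summing around a nondegenerate triangle shows that $\alpha$ takes the same value on its three sides. So $\alpha$ is constant, and for some $\alpha'\in\R^3$
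\[
\nabla\mathcal B=\mathcal B(1+\eps\mathcal B)(\alpha v+\alpha')\qquad\text{a.e. in }\R^3 .
\]
Thus $\mathcal B$ is $C^1$ and positive, and $\log(\mathcal B/(1+\eps\mathcal B))$ is quadratic. Being integrable, $\mathcal B$ is a Bose-Einstein statistics.

\smallskip\noindent\emph{Step 3: convergence.}
We have $\Hh(f_n)\to\Hh(\mathcal B)$, so $\Hh(f(t))\to\Hh(\mathcal B)$ by monotonicity. The function $s'(\mathcal B)$ is a combination of $1$, $v$ and $|v|^2$, and $s''\ge c$ on bounded intervals. Therefore
\[
\Hh(f(t))-\Hh(\mathcal B)=\int\big[s(f)-s(\mathcal B)-s'(\mathcal B)(f-\mathcal B)\big]\ge c\,\|f(t)-\mathcal B\|_{L^2}^2 .
\]
This gives convergence in $L^2$. Convergence in $L^1$ follows from the bound on the energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c_\star=\eps_0/(2C_\star)$. On the maximal interval of existence, $M(t)=\max_{[0,t]\times\R^3}f$ is continuous. As long as $\eps M(t)\le\eps_0$, Theorem \ref{apriori} gives $M(t)\le C_\star\|\fin\|_{L^\infty}$, and hence $\eps M(t)\le\eps_0/2$. So \eqref{bound} holds on the whole interval. The existence time in Proposition \ref{local} depends only on the supremum, so the solution is global. Point (2) is Theorem \ref{relax}.

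Let now $\fin\in L^1_2\cap L^\infty$ be nonzero. Truncate and mollify it, which does not increase the supremum. The corresponding regular solutions are uniformly bounded in $L^1_2\cap L^\infty$. Testing the equation with $f$ and using \eqref{ellip} bounds $\langle v\rangle^{-3/2}\nabla f$ in $L^2((0,T)\times\R^3)$ for each $T$. The equation then bounds $\partial_tf$ in $L^2(0,T;H^{-1}_{\rm loc})$. By the Aubin-Lions lemma and the energy bound, a subsequence converges in $L^q((0,T)\times\R^3)$ for all $q<\infty$ and all $T$. By \eqref{coef} the coefficients converge strongly. The limit is a weak solution, and it satisfies \eqref{bound}.
\end{proof}

\appendix
\section{The local Cauchy theory}\label{app}

\begin{proof}[Proof of Proposition \ref{local}]
\emph{Approximation.}
For $\delta\in(0,1)$ we solve
\[
\partial_tf=\nabla\cdot\big((\A[G]+\delta\,\mathrm{Id})\nabla f-F\,\B[g]\big),\qquad g(t)=f(\delta\lfloor t/\delta\rfloor),\quad G=g(1+\eps g).
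\]
On each time step this is a semilinear, uniformly parabolic equation. Its coefficients are given, smooth, and bounded with all their derivatives. By the classical theory, it has a nonnegative solution in $\mathcal S$ as long as this solution stays bounded.

The maximum principle gives $\ddt\|f\|_{L^\infty}\le8\pi\|g\|_{L^\infty}\|F\|_{L^\infty}$. So $f\le2M$ on $[0,T_M]$. The constants below do not depend on $\delta$.

\smallskip\noindent\emph{Decay.}
The mass is conserved, so $\A[G]$, $\nabla\A[G]$ and $\B[g]$ are bounded. Comparison with $C_le^{C_lt}\langle v\rangle^{-l}$ shows that $\langle v\rangle^lf$ is bounded for every $l$. By \eqref{ellip}, $\A[G]\ge c\langle v\rangle^{-3}\mathrm{Id}$.

\smallskip\noindent\emph{Derivatives.}
Let $k\ge1$, and assume by induction that $f$ is bounded in $H^{k-1}$. Differentiating $k$ times gives
\[
\ddt\|D^kf\|_{L^2}^2+c\,\|\langle v\rangle^{-3/2}D^{k+1}f\|_{L^2}^2\le C\,\|\langle v\rangle^{3/2}\mathcal R_k\|_{L^2}^2 .
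\]
Here $\mathcal R_k$ is a sum of products $D^j\Gamma\,D^{k-j}\varphi$, with $\Gamma\in\{\nabla\A[G],\B[g]\}$ and $\varphi\in\{f,F\}$. The functions $\Gamma$ are bounded. Their gradients are singular integrals of $G$ or $g$, so they are bounded in $H^{k-1}$.

Moser's product estimate, followed by interpolation on unit balls, gives for every $\eta>0$
\[
\|\langle v\rangle^{3/2}\mathcal R_k\|_{L^2}\le C\big(1+\|\langle v\rangle^2f\|_{H^k}\big)\le\eta\,\|\langle v\rangle^{-3/2}D^{k+1}f\|_{L^2}+C_\eta\big(1+\|\langle v\rangle^{l}f\|_{L^2}\big),
\]
with $l$ depending on $k$. Hence $f$ is bounded in $H^k$.

By interpolation with the decay estimates, $f$ and $\partial_tf$ are bounded in $\mathcal S$. The Arzel\`a-Ascoli theorem yields a regular solution as $\delta\to0$.

\smallskip\noindent\emph{Uniqueness.}
The difference $d=f-\tilde f$ of two regular solutions satisfies
\[
\partial_td=\nabla\cdot\big(\A[F]\nabla d-d\,(1+\eps f+\eps\tilde f)\,\B[f]\big)+\nabla\cdot\big(\A[F-\tilde F]\nabla\tilde f-\tilde F\,\B[d]\big).
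\]
We have $\nabla\cdot\A[u]=\B[u]$ and $\nabla\cdot\B[u]=-8\pi u$, as well as
\[
\|\A[u]\|_{L^\infty}+\|\B[u]\|_{L^6}\le C\|\langle v\rangle^2u\|_{L^2}.
\]
So the last term, multiplied by $\langle v\rangle^2$, has $L^2$ norm at most $C\|\langle v\rangle^2d\|_{L^2}$. The first term has smooth bounded coefficients and a nonnegative diffusion matrix. Therefore $\ddt\|\langle v\rangle^2d\|_{L^2}^2\le C\|\langle v\rangle^2d\|_{L^2}^2$, and $d=0$.
\end{proof}

\end{document}
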